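\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uX}{\underline{X}}
\newcommand{\1}{\mathbf{1}}

\title[Short proofs for mean-field stochastic Volterra equations]{A short proof of well-posedness and propagation of chaos for mean-field stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Short proofs are given for the well-posedness and propagation of chaos theorems of Pr\"omel and Scheffels on mean-field stochastic Volterra equations. For Lipschitz coefficients and singular kernels, both theorems come from one contraction estimate. For H\"older diffusion coefficients, one further $L^1$-estimate suffices. No existence theory for stochastic Volterra equations is presupposed. For $C^1$ convolution kernels, counterexamples show that the original statements need two corrections.
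\end{abstract}

\maketitle

\section{Introduction}

In a large system of weakly interacting diffusions, a single particle approximately follows an equation whose coefficients depend on the law of its own solution. This is known as propagation of chaos, see~\cite{Sznitman}. If the particles remember their past through Volterra kernels, the limit is the mean-field stochastic Volterra equation (mean-field SVE)
\begin{equation}\label{eq:MF}
  X_t = X_0+\int_0^t K_{\mu}(s,t)\mu(s,X_s,\cL(X_s))\dd s+\int_0^t K_{\sigma}(s,t)\sigma(s,X_s,\cL(X_s))\dd B_s,\quad t\in [0,T].
\end{equation}

Pr\"omel and Scheffels~\cite{PS} proved well-posedness and propagation of chaos for~\eqref{eq:MF} in two settings: Lipschitz coefficients with possibly singular kernels and, in dimension one, H\"older diffusion coefficients with regular kernels. They adapt three well-posedness theorems for ordinary SVEs and then solve a fixed point problem for flows of measures. To pass to the limit of many particles, they use an abstract Yamada--Watanabe theorem, exchangeability, uniform integrability and equicontinuity. For $W_2$-Lipschitz coefficients and a general class of kernels, Liu and Gao~\cite{LG} iterate directly on processes. They prove moment bounds, convergence of the iteration and propagation of chaos by separate applications of a Gr\"onwall inequality based on resolvents. We refer to \cite{JLZ} for further work on the H\"older case, to \cite{Kalinin} for equations in Banach spaces, and to \cite{BP1,BP2} for weak solutions and stability.

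Our first contribution is to derive the Lipschitz theory from one inequality. We write \eqref{eq:MF} and the particle system as the same equation $X=\Phi(X)$, where $\Phi$ is a $\frac12$-contraction for every number of particles. This gives existence, uniqueness and moment bounds. It also gives propagation of chaos, because independent copies of the mean-field solution form an approximate fixed point of the particle map.

Our second contribution is to derive the H\"older theory from the Lipschitz theory and one $L^1$-estimate. Applied to two Lipschitz approximations, the estimate gives existence. Applied to two solutions, it gives uniqueness. Applied to the particles and their limits, it gives propagation of chaos. Neither setting needs results on ordinary SVEs, weak solutions, time discretization, resolvents or exchangeability. The four theorems are proved from textbook stochastic calculus, and the bound of Fournier and Guillin~\cite{FG} enters only in the explicit multi-dimensional rate.

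The ingredients have precedents. The weighted norm is Bielecki's~\cite{Bielecki}, and the coupling is the synchronous one of~\cite{Sznitman}. Viewing the particle system and its limit as one equation goes back to Tanaka~\cite{Tanaka}, see also~\cite{CDFM}. The $L^1$-estimate is a quantitative Yamada--Watanabe argument~\cite{YW}, in the spirit of~\cite{GR}. Its use of the semimartingale decomposition and of integration by parts comes from \cite{AE,PS2,PS}.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:main} states the results and compares them with those of~\cite{PS}. Section~\ref{sec:est} contains the estimates, from which Sections~\ref{sec:wp}, \ref{sec:poc} and~\ref{sec:rate} deduce the results. Appendix~\ref{sec:app} contains a counterexample and is not used in the proofs.

\section{Main results: well-posedness and propagation of chaos}\label{sec:main}

Fix $T>0$ and a filtered probability space satisfying the usual conditions. It carries an $m$-dimensional Brownian motion~$B$ and an $\mathcal F_0$-measurable random variable $X_0$ in $\R^d$. We write $\cP_r(\R^d)$ for the probability measures with finite $r$-th moment and $W_r$ for the Wasserstein distance. The kernels are real functions on $\Delta_T:=\{(s,t):0\le s\le t\le T\}$, and all kernels and coefficients are measurable. The symbol $\lesssim$ means $\le$ up to a constant factor.

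An \textit{$L^p$-solution} of \eqref{eq:MF} is a continuous adapted process in $L^p(\Omega\times[0,T])$ such that, for every~$t$, the integrals exist and the equation holds almost surely. The equation is \textit{well-posed in $L^p$} if an $L^p$-solution exists on the given space and any two are indistinguishable.

Let $(X_0^i,B^i)_{i\in\N}$ be independent copies of $(X_0,B)$ on the same filtered space, and let $\uX^i$ solve \eqref{eq:MF} with data $(X_0^i,B^i)$. The particle system is
\begin{equation}\label{eq:PS}
  X_t^{N,i}=X_0^i + \int_0^t K_\mu(s,t)\mu(s,X_s^{N,i},\bar{\rho}_s^N)\dd s + \int_0^t K_\sigma(s,t) \sigma(s,X_s^{N,i},\bar{\rho}_s^N)\dd B_s^i,
\end{equation}
for $1\le i\le N$, where $\bar\rho^N_s:=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_s}$. Its distance from the limit is measured by
\begin{equation*}
  D_N(r):=\max_{1\le i\le N}\sup_{t\in[0,T]}\E\big[|X^{N,i}_t-\uX^i_t|^r\big]+\sup_{t\in[0,T]}\E\big[W_r(\bar\rho^N_t,\cL(\uX^1_t))^r\big].
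\end{equation*}

\subsection{Lipschitz continuous coefficients}\label{subs:Lip}

\begin{assumption}\label{ass:K1}
  There are $\gamma\in(0,\frac12]$ and $\epsilon>0$ such that, for $(t,t')\in\Delta_T$,
  \begin{align*}
    \int_0^t |K_{\mu}(s,t')-K_{\mu}(s,t)|^{1+\epsilon}\dd s + \int_t^{t'} |K_{\mu}(s,t')|^{1+\epsilon}\dd s &\lesssim |t'-t|^{\gamma(1+\epsilon)},\\
    \int_0^t |K_{\sigma}(s,t')-K_{\sigma}(s,t)|^{2+\epsilon}\dd s + \int_t^{t'} |K_{\sigma}(s,t')|^{2+\epsilon}\dd s &\lesssim |t'-t|^{\gamma(2+\epsilon)}.
  \end{align*}
  We set $\delta:=2+4/\epsilon$.
\end{assumption}

\begin{assumption}\label{ass:C1}
  The coefficients $\mu$ and $\sigma$ map $[0,T]\times\R^d\times\cP_\delta(\R^d)$ to $\R^d$ and $\R^{d\times m}$, respectively. The functions $\mu(\cdot,0,\delta_0)$ and $\sigma(\cdot,0,\delta_0)$ are bounded, and
  \begin{equation*}
    |\mu(t,x,\rho)-\mu(t,\tilde x,\tilde\rho)|+|\sigma(t,x,\rho)-\sigma(t,\tilde x,\tilde\rho)|\lesssim |x-\tilde x|+W_\delta(\rho,\tilde\rho).
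  \end{equation*}
\end{assumption}

\begin{theorem}\label{thm:wp1}
  Let Assumptions~\ref{ass:K1} and~\ref{ass:C1} hold, let $p>\max\{\frac1\gamma,1+\frac2\epsilon\}$, and let $X_0\in L^p$ have its law in $\cP_\delta(\R^d)$. Then \eqref{eq:MF} is well-posed in $L^p$. If $X_0\in L^q$ with $q\ge p$, then $\sup_{t\le T}\E[|X_t|^q]<\infty$.
\end{theorem}

\begin{theorem}[Propagation of chaos]\label{thm:poc1}
  Under the hypotheses of Theorem~\ref{thm:wp1}, the system \eqref{eq:PS} is well-posed in $L^p$ for every $N$, and $D_N(\delta)\to0$ as $N\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:rate1}
  If, in addition, $X_0\in L^q$ for some $q>\max\{p,2\delta\}$, then
  \begin{equation*}
    D_N(\delta)\lesssim\varepsilon_N:=\begin{cases}N^{-1/2},& d<2\delta,\\ N^{-1/2}\log_2(1+N),& d=2\delta,\\ N^{-\delta/d},& d>2\delta.\end{cases}
  \end{equation*}
\end{lemma}

\begin{remark}
  These are Theorems~2.3 and~2.4 and Lemma~2.5 of \cite{PS}, except that Theorem~\ref{thm:poc1} needs fewer moments. We have made two conventions explicit. First, $\cL(X_0)$ lies in the space $\cP_\delta(\R^d)$ on which the coefficients are defined. Secondly, solutions are continuous. Indistinguishability requires such a choice of version, since the It\^o integral in \eqref{eq:MF} is defined only up to a null set depending on~$t$. For $p\ge\delta$, and throughout Subsection~\ref{subs:Hol}, the proofs show that every progressively measurable solution in $L^p(\Omega\times[0,T])$ is a modification of the continuous one.
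\end{remark}

\subsection{H\"older continuous diffusion coefficients}\label{subs:Hol}

Now let $d=m=1$. The kernels and the exponent $p$ satisfy one of the next two assumptions.

\begin{assumption}\label{ass:K2}
  The kernels are continuous, and there are $\gamma\in(0,\frac12]$ and $\epsilon>0$ such that $p>\max\{\frac1\gamma,1+\frac2\epsilon\}$ and:
  \begin{enumerate}
    \item[(i)] $K_\mu(s,\cdot)$, $K_\sigma(s,\cdot)$, $K_\sigma(\cdot,t)$ and $\partial_2K_\sigma(\cdot,t)$ are absolutely continuous for all $s,t$;
    \item[(ii)] $\partial_2K_\mu$ is bounded, $\partial_2K_\sigma\in L^2(\Delta_T)$ and $\inf_t|K_\sigma(t,t)|>0$;
    \item[(iii)] for $(s,t)\in\Delta_T$,
    \begin{gather*}
      \int_0^s|K_\sigma(y,t)-K_\sigma(y,s)|^{2+\epsilon}\dd y\lesssim|t-s|^{\gamma(2+\epsilon)},\\
      |\partial_1K_\sigma(s,t)|+|\partial_2K_\sigma(s,s)|+\int_s^t|\partial_{21}K_\sigma(s,y)|\dd y\lesssim1.
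    \end{gather*}
  \end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:K3}
  We have $p>2$ and $K_\mu(s,t)=K_\sigma(s,t)=\tilde K(t-s)$, where $\tilde K\in C^1([0,T])$ and $\tilde K(0)\ne0$.
\end{assumption}

\begin{assumption}\label{ass:C2}
  The coefficients are $\mu\colon[0,T]\times\R\times\cP_1(\R)\to\R$ and $\sigma\colon[0,T]\times\R\to\R$. The functions $\mu(\cdot,0,\delta_0)$ and $\sigma(\cdot,0)$ are bounded and, for some $\xi\in[0,\frac12]$,
  \begin{equation*}
    |\mu(t,x,\rho)-\mu(t,\tilde x,\tilde\rho)|\lesssim|x-\tilde x|+W_1(\rho,\tilde\rho),\qquad|\sigma(t,x)-\sigma(t,\tilde x)|\lesssim|x-\tilde x|^{\frac12+\xi}.
  \end{equation*}
\end{assumption}

\begin{theorem}\label{thm:wp2}
  Let Assumption~\ref{ass:C2} and one of Assumptions~\ref{ass:K2} and~\ref{ass:K3} hold, and let $X_0\in L^p$. Then \eqref{eq:MF} is well-posed in $L^p$. If $X_0\in L^q$ with $q\ge p$, then $\sup_{t\le T}\E[|X_t|^q]<\infty$.
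\end{theorem}

\begin{theorem}[Propagation of chaos]\label{thm:poc2}
  Under the hypotheses of Theorem~\ref{thm:wp2}, the system \eqref{eq:PS} is well-posed in $L^p$ for every $N$, and $D_N(1)\to0$ as $N\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:rate2}
  In Theorem~\ref{thm:poc2} we have $D_N(1)\lesssim N^{-\theta/2}$, where $\theta=1$ under Assumption~\ref{ass:K2}, and $\theta\in(0,1)$ is arbitrary under Assumption~\ref{ass:K3}.
\end{lemma}

\begin{remark}\label{rem:corr}
  These are Theorems~2.10 and~2.11 and Lemma~2.12 of \cite{PS}, with two changes. Both concern only Assumption~\ref{ass:K3}, and the statements are false without them.
  \begin{enumerate}
    \item[(i)] The condition $\tilde K(0)\neq0$ is absent from \cite{PS}. Take $\tilde K(t)=t$, $X_0=0$, $\mu=0$ and $\sigma(t,x)=|x|^\alpha$. Then \eqref{eq:MF} is the system $\mathrm{d}X=Y\dd t$, $\mathrm{d}Y=|X|^\alpha\dd B$ started at $(0,0)$. By \cite[Theorem~3]{GLMNS}, this system has a nonzero weak solution for every $\alpha\in(0,1)$, and that solution has all moments by linear growth. So uniqueness can fail for every $\xi<\frac12$. For $\xi=\frac12$ the condition is not needed, see Remark~\ref{rem:K0}.
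    \item[(ii)] In \cite{PS} the rate is stated with $\theta=1$ under Assumption~\ref{ass:K3} as well. Appendix~\ref{sec:app} disproves this. If $\tilde K'$ is absolutely continuous, then Assumption~\ref{ass:K2} holds with $\gamma=\frac12$ and $\epsilon=2$, so $\theta=1$ is valid.
  \end{enumerate}
\end{remark}

\section{On estimates for stochastic Volterra integrals}\label{sec:est}

In the Lipschitz setting put $r:=\delta$. In the H\"older setting put $r:=1$ and $\delta:=2$, and under Assumption~\ref{ass:K3} also $\gamma:=\frac12$.

We work with $N$-tuples $\zeta=(\zeta^1,\dots,\zeta^N)$ of random variables, on which operations act entrywise, and we set $\|\zeta\|_q:=\max_i\E[|\zeta^i|^q]^{1/q}$. For \eqref{eq:PS} let $R(\zeta):=\frac1N\sum_i\delta_{\zeta^i}$. For \eqref{eq:MF} let $N=1$ and $R(\zeta):=\cL(\zeta)$. In both cases the obvious coupling and Jensen's inequality give
\begin{equation}\label{eq:R}
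  R(0)=\delta_0,\qquad\|W_r(R(\zeta),R(\tilde\zeta))\|_q\le\|\zeta-\tilde\zeta\|_q\quad\text{for }q\ge r.
\end{equation}
Write $\mu[Y]_t:=\mu(t,Y_t,R(Y_t))$, define $\sigma[Y]$ likewise, and regard $X_0$ and $B$ as $N$-tuples. Both equations then read $X=\Phi(X)$, where
\begin{equation*}
  \Phi(Y):=X_0+V(\mu[Y],\sigma[Y]),\qquad V_t(u,v):=\int_0^tK_\mu(s,t)u_s\dd s+\int_0^tK_\sigma(s,t)v_s\dd B_s.
\end{equation*}
Let $\cH^q$ consist of the progressively measurable $Y$, up to modification, for which the equivalent norms
\begin{equation*}
  \|Y\|_{q,\lambda}:=\sup_{t\le T}e^{-\lambda t}\|Y_t\|_q,\qquad\lambda\ge0,
\end{equation*}
are finite. This space is complete, because a rapidly Cauchy sequence converges almost surely at each time and pointwise limits preserve progressive measurability. Unless stated otherwise, constants do not depend on~$N$.

\begin{lemma}\label{lem:V}
  Let $q\ge2$. For progressively measurable $u,v$, and uniformly in $\lambda>0$,
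  \begin{align}
    \|V_t(u,v)\|_q^\delta&\lesssim\int_0^t(\|u_s\|_q+\|v_s\|_q)^\delta\dd s,\label{eq:V1}\\
    \|V(u,v)\|_{q,\lambda}&\lesssim\lambda^{-1/\delta}(\|u\|_{q,\lambda}+\|v\|_{q,\lambda}).\label{eq:V2}
  \end{align}
  If $q>1/\gamma$ and $u,v\in\cH^q$, then $V(u,v)$ has a continuous modification, and
  \begin{equation}\label{eq:V3}
    \big\|\sup\nolimits_{t\le T}|V_t(u,v)|\big\|_q\lesssim\|u\|_{q,0}+\|v\|_{q,0}.
  \end{equation}
\end{lemma}

\begin{proof}
  For deterministic $f,g$, the Burkholder--Davis--Gundy and Minkowski inequalities give
  \begin{equation*}
    \Big\|\int_0^Tfu\dd s+\int_0^Tgv\dd B\Big\|_q\lesssim\int_0^T|f(s)|\|u_s\|_q\dd s+\Big(\int_0^Tg(s)^2\|v_s\|_q^2\dd s\Big)^{1/2}.
  \end{equation*}
  Let $f_t:=K_\mu(\cdot,t)\1_{[0,t]}$ and $g_t:=K_\sigma(\cdot,t)\1_{[0,t]}$. These are bounded in $L^{\delta/(\delta-1)}$ and $L^{2\delta/(\delta-2)}$, respectively: in the Lipschitz setting $\frac{\delta}{\delta-1}\le1+\epsilon$ and $\frac{2\delta}{\delta-2}=2+\epsilon$, and in the H\"older setting the kernels are bounded. So H\"older's inequality gives \eqref{eq:V1}. Then \eqref{eq:V2} follows from $\int_0^te^{\lambda\delta s}\dd s\le e^{\lambda\delta t}/\lambda$.

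  Each kernel assumption implies $\|f_{t'}-f_t\|_{L^1}+\|g_{t'}-g_t\|_{L^2}\lesssim|t'-t|^\gamma$. Hence $\|V_{t'}-V_t\|_q\lesssim|t'-t|^\gamma(\|u\|_{q,0}+\|v\|_{q,0})$, and Kolmogorov's criterion gives the rest.
\end{proof}

Let $q\ge\delta$, and note that $|\mu|+|\sigma|\lesssim1+|x|+W_r(\rho,\delta_0)$. By \eqref{eq:R} and \eqref{eq:V2}, for $\lambda$ large in terms of this growth constant,
\begin{equation}\label{eq:growth}
  \|\Phi(Y)\|_{q,\lambda}\le\|X_0\|_q+\tfrac12(1+\|Y\|_{q,\lambda}).
\end{equation}
In the same way, if $\sigma$ is Lipschitz and $\lambda$ is large in terms of the Lipschitz constants,
\begin{equation}\label{eq:contr}
  \|\Phi(Y)-\Phi(\tilde Y)\|_{q,\lambda}\le\tfrac12\|Y-\tilde Y\|_{q,\lambda}.
\end{equation}
The next lemma allows us to apply these estimates to arbitrary $L^p$-solutions.

\begin{lemma}\label{lem:class}
  If $X_0\in L^\delta$, then every $L^p$-solution $X$ belongs to $\cH^\delta$.
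\end{lemma}

\begin{proof}
  For $p\ge\delta$, which includes the H\"older setting, apply \eqref{eq:V1} with $q=\delta$.

  For $p<\delta$ we localize, allowing constants to depend on $N$. Write $\mu[X]=a+u$ and $\sigma[X]=b+v$, where $(a,b):=0$ for \eqref{eq:PS} and $(a_t,b_t):=(\mu,\sigma)(t,0,\cL(X_t))$ for \eqref{eq:MF}. Then $G:=V(a,b)$ is Gaussian, and $|u|+|v|\lesssim1+\sum_i|X^i|$. Let $\chi_t$ be the indicator of the event $\{\sup_{s\le t}\sum_i|X^i_s|\le n\}$. Then
  \begin{equation*}
    \chi_tX_t=\chi_t\big(X_0+G_t+V_t(\chi u,\chi v)\big).
  \end{equation*}
  First take one $n$ with $\PP(\chi_T=1)>0$. The identity shows that $\sup_t\|\chi_TG_t\|_2<\infty$, so $\inf_t\PP(|G_t|\le c)>0$ for some $c$. For Gaussian variables this bounds the variances and the means, whence $\|G\|_{\delta,0}<\infty$. Now \eqref{eq:V2} gives $\|\chi X\|_{\delta,\lambda}\le\|X_0+G\|_{\delta,0}+\frac12(1+\|\chi X\|_{\delta,\lambda})$ for all $n$, with $\lambda$ independent of~$n$. Rearrange and let $n\to\infty$.
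\end{proof}

In the H\"older setting, the following estimate takes the place of \eqref{eq:contr}.

\begin{lemma}\label{lem:L1}
  Let Assumption~\ref{ass:K2} or~\ref{ass:K3} hold, and let $\theta$ be as in Lemma~\ref{lem:rate2}. Let $u,v\in\cH^2$ and let $Z$ be a continuous version of $V(u,v)$. Suppose that, for some $A>0$, some $h\in(0,1]$ and all $t$,
  \begin{equation}\label{eq:hyp}
    \|u_t\|_1\le A(\|Z_t\|_1+h),\qquad v_t^2\le A(|Z_t|+Z_t^2+e^{-1/h}),\qquad\|v_t\|_2\le A.
  \end{equation}
  Then $\|Z\|_{1,0}\lesssim h^\theta$, with a constant depending only on $A$, $\theta$, $T$ and the kernels.
\end{lemma}

\begin{proof}
  Put $M_t:=\int_0^tv\dd B$ and $f(t):=h+\|Z_t\|_1+\|M_t\|_1$. By the stochastic Fubini theorem,
  \begin{equation*}
    \mathrm{d}Z_t=K_\sigma(t,t)\dd M_t+\Big(K_\mu(t,t)u_t+\int_0^t\partial_2K_\mu(s,t)u_s\dd s+H_t\Big)\dd t,
  \end{equation*}
  where $H_t:=\int_0^t\partial_2K_\sigma(s,t)\dd M_s$. We apply It\^o's formula with the smooth function
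  \begin{equation*}
    \phi(x):=h\int_{e^{-1/h}}^1\sqrt{x^2+y^2}\,\frac{\mathrm{d}y}{y},\quad\text{for which}\quad
    \phi''(x)=h\int_{e^{-1/h}}^1\frac{y\dd y}{(x^2+y^2)^{3/2}}\le\frac{h}{\sqrt{x^2+e^{-2/h}}}.
  \end{equation*}
  The measure $h\dd y/y$ has mass one on $[e^{-1/h},1]$. Hence $\phi(x)\ge|x|$ and $|\phi'|\le1$. Moreover, $\phi(0)\le h$ and $\phi''(Z_t)v_t^2\le Ah(2+|Z_t|)$. Taking expectations, we obtain
  \begin{equation*}
    \|Z_t\|_1\lesssim h+\int_0^t(f(s)+\|H_s\|_1)\dd s.
  \end{equation*}
  Next, every absolutely continuous $g$ satisfies
  \begin{equation}\label{eq:ibp}
    \int_0^tg\dd M=g(t)M_t-\int_0^tg'(s)M_s\dd s.
  \end{equation}
  Choosing $g=K_\sigma(\cdot,t)$ and solving for $M_t$ gives $\|M_t\|_1\lesssim\|Z_t\|_1+\int_0^tf(s)\dd s$. Therefore
  \begin{equation}\label{eq:f}
    f(t)\lesssim h+\int_0^t(f(s)+\|H_s\|_1)\dd s.
  \end{equation}
  It remains to bound $H$. We use that $\|M_t\|_1$ is nondecreasing in $t$.

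  \textit{Case (i): Assumption~\ref{ass:K2}.} By \eqref{eq:ibp} we have $\|H_t\|_1\le w(t)f(t)$, where
  \begin{equation*}
    w(t):=|\partial_2K_\sigma(t,t)|+\int_0^t|\partial_{21}K_\sigma(s,t)|\dd s
  \end{equation*}
  is integrable by Fubini's theorem. Gr\"onwall's lemma gives $f\lesssim h$.

  \textit{Case (ii): Assumption~\ref{ass:K3}.} By Doob's inequalities, each entry of $M^*_t:=\sup_{s\le t}|M_s|$ exceeds $x$ with probability at most $\min\{1,f(t)/x,A^2T/x^2\}$. Integrating these three bounds over $(0,h)$, $(h,1/h)$ and $(1/h,\infty)$, respectively, gives $\|M_t^*\|_1\lesssim(1+\log\frac1h)f(t)$.

  Given $\eta>0$, write $\tilde K'$ as a polynomial plus a function bounded by $\eta$. Use \eqref{eq:ibp} for the first part, and both directions of the Burkholder--Davis--Gundy inequality for the second. With constants $C$ independent of $\eta$, this gives
  \begin{equation*}
    \|H_t\|_1\le C_\eta\|M_t\|_1+C\eta\|M^*_t\|_1\le\big(C'_\eta+C\eta\log\tfrac1h\big)f(t).
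  \end{equation*}
  Now \eqref{eq:f} and Gr\"onwall's lemma yield $f\le C''_\eta h^{1-C\eta}$. Choose $\eta$ with $C\eta\le1-\theta$.
\end{proof}

\section{Well-posedness: Proof of Theorems~\ref{thm:wp1} and~\ref{thm:wp2}}\label{sec:wp}

Both proofs concern the equation $X=\Phi(X)$. They therefore also show that \eqref{eq:PS} is well-posed, with moment bounds independent of~$N$.

\begin{proof}[Proof of Theorem~\ref{thm:wp1}]
  Let $q\ge\max\{p,\delta\}$ with $X_0\in L^q$. By Lemma~\ref{lem:V}, \eqref{eq:growth} and \eqref{eq:contr}, the map $\Phi$ is a contraction of $\cH^q$. Its fixed point has a continuous modification, which is an $L^p$-solution with $\|X\|_{q,\lambda}\le1+2\|X_0\|_q$. Uniqueness follows from Lemma~\ref{lem:class} and \eqref{eq:contr} with exponent~$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp2}]
  Let $q\ge p$ with $X_0\in L^q$, and put $\sigma_n(t,x):=e^n\int_x^{x+e^{-n}}\sigma(t,y)\dd y$. Each $\partial_x\sigma_n$ is bounded, and $|\sigma_n-\sigma|\lesssim e^{-n/2}$. By \eqref{eq:contr}, the equation with $\sigma_n$ in place of $\sigma$ has a solution $X^{(n)}\in\cH^q$. By \eqref{eq:growth}, these solutions are bounded in $\cH^q$. For $k\ge n$,
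  \begin{equation*}
    |\sigma_n(t,x)-\sigma_k(t,y)|^2\lesssim|x-y|^{1+2\xi}+e^{-n}\le|x-y|+|x-y|^2+e^{-n}.
  \end{equation*}
  Together with \eqref{eq:R}, this shows that $Z=X^{(n)}-X^{(k)}$ satisfies \eqref{eq:hyp} with $h=1/n$ and a fixed~$A$. By Lemma~\ref{lem:L1}, the sequence is Cauchy in $\cH^1$. Since $q>2$, it converges in $\cH^2$ by interpolation. The limit $X$ inherits the bound in $\cH^q$ by Fatou's lemma. Moreover, $\mu[X^{(n)}]\to\mu[X]$ and $\sigma_n[X^{(n)}]\to\sigma[X]$ in $\cH^2$. By Lemma~\ref{lem:V}, $X=\Phi(X)$ and $X$ has a continuous modification.

  Any two $L^p$-solutions lie in $\cH^2$ by Lemma~\ref{lem:class}. Their difference satisfies \eqref{eq:hyp} with a fixed $A$ for every $h$, so it vanishes.
\end{proof}

\section{Propagation of chaos: Proof of Theorems~\ref{thm:poc1} and~\ref{thm:poc2}}\label{sec:poc}

Solving \eqref{eq:MF} on the canonical space of $(X_0,B)$ gives a solution of the form $F(X_0,B)$ with $F$ measurable. By uniqueness $\uX^i=F(X_0^i,B^i)$, so the $\uX^i$ are i.i.d. From now on $R$ and $\Phi$ refer to the particle system. Put $X^N:=(X^{N,i})_{i\le N}$, $\uX:=(\uX^i)_{i\le N}$, $\rho_t:=\cL(\uX^1_t)$ and
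\begin{equation*}
  e_N:=\sup_{t\le T}\|W_r(R(\uX_t),\rho_t)\|_r.
\end{equation*}
By \eqref{eq:R} and the triangle inequality,
\begin{equation}\label{eq:tri}
  \|W_r(\bar\rho^N_t,\rho_t)\|_r\le\|X^N_t-\uX_t\|_r+e_N.
\end{equation}

\begin{lemma}\label{lem:LLN}
  We have $e_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
  For $\rho\in\cP_r(\R^d)$ let $E_N(\rho):=\|W_r(R(\zeta),\rho)\|_r$, where $\zeta^1,\dots,\zeta^N$ are i.i.d.\ with law~$\rho$. Applying \eqref{eq:R} to independent copies of an optimal coupling shows that $E_N$ is $2$-Lipschitz for $W_r$. If $\rho$ has finite support, then $E_N(\rho)\to0$ by the law of large numbers and bounded convergence. Such measures are dense, so $E_N\to0$ uniformly on compact sets. Finally, $t\mapsto\rho_t$ is $W_r$-continuous by \eqref{eq:V3} and dominated convergence, so its range is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poc1}]
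  The expression $\Phi(\uX)$ is obtained from the equation for $\uX$ by replacing $\rho_s$ with $R(\uX_s)$. Hence \eqref{eq:contr} and \eqref{eq:V2} give
  \begin{equation}\label{eq:poc}
    \|X^N-\uX\|_{\delta,\lambda}\le\|\Phi(X^N)-\Phi(\uX)\|_{\delta,\lambda}+\|\Phi(\uX)-\uX\|_{\delta,\lambda}\le\tfrac12\|X^N-\uX\|_{\delta,\lambda}+Ce_N.
  \end{equation}
  With \eqref{eq:tri} we conclude that $D_N(\delta)\lesssim e_N^\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poc2}]
  By \eqref{eq:tri} and the moment bounds, $Z=X^N-\uX$ satisfies \eqref{eq:hyp} for every $h\in(0,1]$ with $h\ge e_N$, and $A$ does not depend on $N$. If $e_N\le1$, then Lemma~\ref{lem:L1} and \eqref{eq:tri} give $D_N(1)\lesssim e_N^\theta$. If $e_N>1$, the same bound follows from the moment bounds. Now apply Lemma~\ref{lem:LLN}.
\end{proof}

\section{Rate of convergence: Proof of Lemmas~\ref{lem:rate1} and~\ref{lem:rate2}}\label{sec:rate}

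\begin{proof}[Proof of Lemma~\ref{lem:rate1}]
  For $q>2\delta$ and $\rho\in\cP_q(\R^d)$, \cite[Theorem~1]{FG} states that
  \begin{equation*}
    E_N(\rho)^\delta\le C(d,\delta,q)\Big(\int|x|^q\rho(\mathrm{d}x)\Big)^{\delta/q}\big(\varepsilon_N+N^{-(q-\delta)/q}\big).
  \end{equation*}
  Here $(q-\delta)/q>\frac12$, and the $q$-th moments of $\rho_t$ are bounded. Thus $D_N(\delta)\lesssim e_N^\delta\lesssim\varepsilon_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate2}]
  On the real line, $W_1$ is the $L^1$-distance between distribution functions. If $F_t$ is the distribution function of $\rho_t$, then Minkowski's inequality gives
  \begin{equation}\label{eq:W1}
    \|W_1(R(\uX_t),\rho_t)\|_2\le N^{-1/2}\int_\R\sqrt{F_t(x)(1-F_t(x))}\dd x\lesssim N^{-1/2},
  \end{equation}
  because $F_t(x)(1-F_t(x))\lesssim\min\{1,|x|^{-p}\}$ and $p>2$. Thus $D_N(1)\lesssim e_N^\theta\lesssim N^{-\theta/2}$.
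\end{proof}

\begin{remark}\label{rem:K0}
  The condition $\tilde K(0)\ne0$ was used only in Lemma~\ref{lem:L1}. If $\xi=\frac12$, then \eqref{eq:contr} holds and that lemma is not needed. The proof of Theorem~\ref{thm:wp1} then gives well-posedness and the moment bounds. Moreover, \eqref{eq:poc} holds with $\delta=2$ and, by \eqref{eq:W1}, with $N^{-1/2}$ in place of $e_N$. Hence $D_N(1)\lesssim N^{-1/2}$ for every $\tilde K\in C^1([0,T])$ in this case.
\end{remark}

\appendix

\section{Failure of the rate \texorpdfstring{$N^{-1/2}$}{1/sqrt(N)} for \texorpdfstring{$C^1$}{C1} kernels}\label{sec:app}

This appendix serves only to justify Remark~\ref{rem:corr}(ii).

\begin{lemma}
  Let $T=4$. Let $\tilde K\in C^1([0,4])$ equal $1$ on $[0,1]$, and let $\tilde K'$ have infinite variation on $[1,2]$. Let $X_0$ be uniform on $\{-1,0,1\}$ and $\mu(t,x,\rho):=\1_{\{t<1\}}\int y\,\rho(\mathrm{d}y)$. Then there is a $\sigma$ satisfying Assumption~\ref{ass:C2} with $\xi=0$ such that $\sup_N\sqrt N D_N(1)=\infty$.
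\end{lemma}

\begin{proof}
  Put $g(t):=\int_0^{t\wedge1}\tilde K(t-s)e^s\dd s$. For a step function $\ell$ vanishing on $[0,1)$, let $Y^\ell$ solve
  \begin{equation}\label{eq:lin}
    Y_t=g(t)+\int_0^t\tilde K(t-s)\ell(s)Y_s\dd B^1_s.
  \end{equation}

  \textit{Step 1: We show that $S:=\sup_\ell\E[|Y^\ell_4|]$ is infinite.} Fix $n\ge2$ and $a>0$, and put $t_j:=1+j/n$ and $K_j:=\tilde K(j/n)$. For $h<1/n$ take $\ell:=ah^{-1/2}\sum_{j=0}^{3n-1}\1_{[t_j,t_j+h)}$. Let $\mathcal E^j$ be the stochastic exponential of $\int_{t_j}^\cdot\ell\dd B^1$. The variables $\zeta_j:=\mathcal E^j_{t_j+h}$ are i.i.d.\ and lognormal, and their law does not depend on $h$. Define
  \begin{equation}\label{eq:rec}
    y_j:=g(t_j)+\sum_{i<j}K_{j-i}y_i(\zeta_i-1),\qquad0\le j\le3n.
  \end{equation}
  Let $\hat Y_t:=y_j\mathcal E^j_t$ on $[t_j,t_j+h)$ and $\hat Y_4:=y_{3n}$. At these times $\hat Y$ satisfies \eqref{eq:lin} with $s$ and $t$ rounded down to the grid inside $g$ and $\tilde K$. Hence, at these times,
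  \begin{equation*}
    \|Y^\ell_t-\hat Y_t\|_2^2\lesssim h^2+\int_0^t\|Y^\ell_s-\hat Y_s\|_2^2\,\ell(s)^2\dd s.
  \end{equation*}
  Since $\int\ell^2=3na^2$, Gr\"onwall's lemma and $h\to0$ give $S\ge\E[|y_{3n}|]$.

  The variable $y_{3n}$ is a polynomial that is affine in each $\zeta_j$. The number $\pi_a:=\PP(\zeta_j>1)=\E[\zeta_j\1_{\{\zeta_j\le1\}}]$ tends to zero as $a\to\infty$. Splitting at $\zeta_j=1$ gives $\E[|b+c\zeta_j|]\ge(1-2\pi_a)(|b|+|c|)$ for real $b,c$. Apply this to one variable at a time and let $a\to\infty$. It follows that $S$ is at least the sum of the absolute values of the coefficients of $y_{3n}$.

  Define $\kappa_j$ by $K_j=\sum_{i=1}^j\kappa_iK_{j-i}$ for $j\ge1$. Then \eqref{eq:rec} is equivalent to $y_j=c_j+\sum_{i<j}\kappa_{j-i}y_i\zeta_i$, with deterministic $c_j$ and $c_0=e-1$. For $0<i_1<\dots<i_l<3n$, the coefficient of $\zeta_0\zeta_{i_1}\cdots\zeta_{i_l}$ in $y_{3n}$ is therefore $c_0\kappa_{i_1}\kappa_{i_2-i_1}\cdots\kappa_{3n-i_l}$. As $K_0=\dots=K_n=1$, we have $\kappa_1=1$ and $\kappa_j=K_j-2K_{j-1}+K_{j-2}$ for $2\le j\le2n$. For each such $j$, more than $n$ of these monomials have one gap equal to $j$ and all other gaps equal to~$1$. Thus
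  \begin{equation*}
    S\ge n\sum_{j=2}^{2n}|K_j-2K_{j-1}+K_{j-2}|.
  \end{equation*}
  The right-hand side is the variation on $[0,2]$ of the slope of the piecewise linear interpolant of~$\tilde K$. These slopes converge to $\tilde K'$, so $S=\infty$ by lower semicontinuity of the variation.

  \textit{Step 2: We perturb the linear equation.} For $k\in\N$ choose $\ell_k$ with $\E[|Y^{\ell_k}_4|]>k$. Let $c\in[1,2]$ and $b\ge1$, and let $U$ be a continuous solution of
  \begin{equation}\label{eq:U}
    U_t=cg(t)+\int_0^t\tilde K(t-s)\varsigma(s,U_s)\dd B^1_s,\quad\text{where }|\varsigma(t,y)-\ell_k(t)y|\le\tfrac1b\text{ for }|y|\le b.
  \end{equation}
  Put $Z:=U-cY^{\ell_k}$ and $\chi_t:=\1_{\{\sup_{s\le t}|U_s|\le b\}}$. Then $\chi Z=\chi V(0,v)$ with $|v|\le1/b+\|\ell_k\|_\infty|\chi Z|$. By \eqref{eq:V2} and then \eqref{eq:V3}, $\|\sup_t|\chi_tZ_t|\|_3\lesssim1/b$, with a constant depending only on $k$. On $\{\chi_4=0\}$ we have $b\le2\sup_t|Y^{\ell_k}_t|+\sup_t|\chi_tZ_t|$, so $\PP(\chi_4=0)\lesssim1/b$. Hence there is a $b_k$ such that \eqref{eq:U} with $b=b_k$ implies $\E[|U_4|]\ge k$.

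  \textit{Step 3: We construct $\sigma$.} Choose Lipschitz functions $\psi_k$ with compact support in $\R\setminus\{0\}$ such that $\|\ell_k\|_\infty|\psi_k(y)-y|\le1/(2b_k)$ for $|y|\le b_k$. Set
  \begin{equation*}
    \sigma(t,x):=\sum_kN_k^{-1/2}\ell_k(t)\psi_k(N_k^{1/2}x).
  \end{equation*}
  For fixed $k$, the $k$-th term vanishes near $x=0$, has supremum $O(N_k^{-1/2})$, and has $\frac12$-H\"older constant $O(N_k^{-1/4})$. If the integers $N_k$ grow fast enough, then $\sigma$ is bounded and $\frac12$-H\"older in~$x$, and $\varsigma(t,y):=N_k^{1/2}\sigma(t,N_k^{-1/2}y)$ satisfies the condition in \eqref{eq:U} with $b=b_k$.

  There is no noise on $[0,1)$. There, $\uX^1_t$ has mean zero and $\bar\rho^N_t$ has mean $e^t\bar X^N_0$, where $\bar X^N_0:=\frac1N\sum_iX^i_0$. Take $N=N_k$ and condition on initial values with $X^1_0=0$ and $c:=\sqrt N\bar X^N_0\in[1,2]$. Then $\uX^1=0$ by uniqueness, and $U=\sqrt NX^{N,1}$ solves \eqref{eq:U}. Therefore
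  \begin{equation*}
    \sqrt{N_k}\,D_{N_k}(1)\ge k\,\PP\big(X^1_0=0,\ 1\le\sqrt{N_k}\,\bar X^{N_k}_0\le2\big),
  \end{equation*}
  which tends to infinity by the central limit theorem.
\end{proof}

\end{document}
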